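# Non-existence of Regular Solutions to Shock Reflection and Diffraction Problems at a Convex Wedge with the Full Euler System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a plane shock that meets a convex wedge non-symmetrically. For potential flow, non-existence theorems for subsonic regular solutions are known. They have led to the expectation that an Euler flow must create a vortex sheet or an entropy wave.

We prove this for the full Euler system, for weak shocks and every wedge angle, under a mild condition on the curved front. The solutions we exclude may be rotational, non-isentropic, transonic and singular at finitely many points. They may contain a Prandtl–Meyer fan at the vertex. For Lighthill's problem at a nearly flat corner, we also treat shocks of finite strength.

The main step shows that vorticity produced by the curved shock cannot reach the vertex. A conservation law built from Chaplygin's functions then gives a contradiction.

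## 1. Introduction

When a shock meets a convex wedge non-symmetrically, the gas has to pass around the vertex. Hu [10] and Chen, Feldman, Hu and Xiang [5] showed that a subsonic potential flow cannot do so regularly. The authors of [5] inferred that the Euler system is needed, and that its subsonic solutions should contain a characteristic discontinuity. We prove results of this kind for the Euler system itself (Theorems 1 and 2).

### 1.1 The Euler System

A polytropic gas with $\gamma>1$ and state $U=(\rho,v,p)$ satisfies
$$\rho_t+\operatorname{div}(\rho v)=0,\quad (\rho v)_t+\operatorname{div}(\rho v\otimes v)+\nabla p=0,\quad E_t+\operatorname{div}((E+p)v)=0,\tag{1.1}$$
where $E=\frac12\rho|v|^2+\frac p{\gamma-1}$. The entropy, sound speed and enthalpy are
$$s=\log(\gamma p/\rho^\gamma),\qquad c=\sqrt{\gamma p/\rho},\qquad h=c^2/(\gamma-1).$$
We require $(\rho s)_t+\operatorname{div}(\rho sv)\ge0$.

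In polar coordinates the gas fills $\Lambda=\{0<\theta<\Theta\}$, with $\pi<\Theta<2\pi$. State (0) is at rest, with $\rho_0=c_0=1$. The incident shock comes from the direction $\theta_0$ and travels along $-(\cos\theta_0,\sin\theta_0)$. It leaves State (1) behind, and its strength is $\varepsilon=p_1-p_0>0$.

**Problem 1.** Find a bounded weak solution of (1.1) with the entropy inequality and the slip condition. At $t=0$ it equals State (1) for $\theta\in I=(\theta_0-\frac\pi2,\theta_0+\frac\pi2)\cap(0,\Theta)$ and State (0) elsewhere. We consider two cases:

- **(R)** non-symmetric reflection, $\frac\Theta2<\theta_0\le\Theta-\frac\pi2$;
- **(D)** Lighthill's diffraction [12], $\theta_0=\Theta$.

As usual, test functions for mass, energy and entropy are unrestricted at the walls. Test fields for momentum are tangent to the walls. In the notation of [10], case (R) is $\Theta=\pi+2\sigma$, $\theta_0=\frac\Theta2+\delta$, with $0<\delta\le\sigma$.

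### 1.2 Shock, Sonic Circle and Vorticity

We look for solutions depending on $\xi=x/t$. Put $V=v-\xi$, $B=h+\frac12|V|^2$ and $\omega=\operatorname{curl}v$. Where the solution is Lipschitz,
$$\operatorname{div}(\rho V)+2\rho=0,\qquad V\cdot\nabla s=0,\qquad \nabla B+V+\omega V^\perp=\tfrac h\gamma\nabla s.\tag{1.2}$$
In particular $V\cdot\nabla B=-|V|^2$. The flow is *subsonic* where $|V|<c$.

If $\omega=0$ and $s$ is constant in a simply connected region, we speak of a *potential flow*. Then $\nabla B=-V$, and for a constant $h_*$,
$$v=\nabla\Phi,\qquad h=h_*-\Phi+\xi\cdot v-\tfrac12|v|^2.\tag{1.3}$$
Where $\Phi$ is $C^1$ and subsonic, it is analytic and satisfies
$$(c^2\delta_{ij}-V_iV_j)\Phi_{ij}=0.\tag{1.4}$$
By even reflection, this holds up to the walls, away from the vertex.

In the expected configurations, a non-uniform region $\Omega$ around the vertex is separated from uniform states by a front $\Gamma$. In case (R), $\Gamma$ consists of two sonic arcs joined by a curved shock. In case (D), it consists of one sonic arc and a curved shock. In both cases a sonic arc meets the wall $\theta=\Theta$.

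### 1.3 Potential Flow Case

For a symmetric wedge, Chen and Feldman [3, 4] constructed regular reflections in potential flow. Their curved shock is convex [6]. Subsonic regular solutions do not exist in case (R) when $\Theta$ is close to $\pi$ [10], nor in case (D) [5]. Elling [9] proved a related theorem for steady subsonic flow. Experiments and computations show a vortex sheet leaving the vertex [17], and Rott [14] described it by formal asymptotics.

These theorems do not settle the question for the Euler system. A curved shock produces vorticity, which is carried inward and concentrates at the zeros of $V$ (see Serre [16]). Even a very weak vortex can cancel the corner singularity of a potential flow, if it is close enough to the corner. Also, the comparison principles used in [5, 10] are no longer available.

The closest result we know for rotational flow is due to Chen, Feldman and Xiang [7]. They prove that $v\notin H^1$ for the isentropic system. That holds for symmetric wedges too. It is compatible with a singularity at a single point, so it does not force a discontinuity.

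### 1.4 Notations

The vertex $\mathcal C$ is the origin, and $S_r=\Lambda\cap\{|\xi|<r\}$. The wall $\theta=\Theta$ is *windward*, and the wall $\theta=0$ is *leeward*. We write $\mathbf n$ for outer unit normals and $(a,b)^\perp=(-b,a)$. We set
$$\lambda=\frac\pi\Theta\in\Big(\frac12,1\Big),\qquad \beta=\Theta-\pi,\qquad \nu=\frac\pi\beta=\frac\lambda{1-\lambda},$$
$$\Phi_0=r^\lambda\cos\lambda\theta,\qquad\psi_0=r^\lambda\sin\lambda\theta.$$
Constants $C$ and $c'$ do not depend on the solution. In Theorem 1 they do not depend on $\varepsilon$, and in Theorem 2 they do not depend on $\beta$.

### 1.5 Regular Solutions and the Conclusion of the Paper

**Definition 1.** Let $L>1$. A self-similar solution of Problem 1 is *$L$-regular* if the following hold, for some domain $\Omega$ and some finite set $Z\subset\overline\Omega$ containing $\mathcal C$.

- **Bounds.** $L^{-1}\le\rho,p\le L$ and $|v|\le L$. Also $S_{1/L}\subset\Omega\subset S_L$.
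- **Front.** $\Omega$ is bounded by the walls and a piecewise $C^1$ simple arc $\Gamma$ joining them. Near each point of $\Gamma\setminus Z$, the state outside $\Omega$ is uniform and $V\cdot\mathbf n<0$.
- **Windward Arc.** The entropy is constant on a subarc $\Gamma_+$ that starts at the windward wall, and $\int_{\Gamma_+}\rho|V\cdot\mathbf n|\ge L^{-1}$.
- **Regularity.** $U|_\Omega$ is locally Lipschitz on $\overline\Omega\setminus Z$. At each point of $Z\setminus\{\mathcal C\}$, either $v$ is continuous or $\limsup|V|/c<1$.

In the configurations of Section 1.2, $\Gamma_+$ is the windward sonic arc. The flow need not be subsonic, and only the bounds are assumed at $\mathcal C$. We always include the ends and corners of $\Gamma$ in $Z$.

**Theorem 1 (Main Theorem).** *Fix $\gamma>1$, $\Theta\in(\pi,2\pi)$, a direction $\theta_0$ as in (R) or (D), $L>1$, and $\kappa>\frac2{2-\lambda}$. There is $\varepsilon_T>0$ such that, for $0<\varepsilon<\varepsilon_T$, Problem 1 has no $L$-regular solution with*
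$$\int_\Gamma|ds|\le L\varepsilon^\kappa.\tag{1.5}$$

One can always take $\kappa=2$. Since a shock of strength $\varepsilon$ changes the entropy by $O(\varepsilon^3)$, condition (1.5) is mild. It follows from geometric conditions on the front.

**Corollary 1.** *For small $\varepsilon$ there is no $L$-regular solution whose front consists of at most $L$ sonic arcs and $C^1$ shocks, each bordering one uniform state, if one of the following holds.*

*(a) The shocks have total curvature at most $L$ and pressure jump at most $L\varepsilon$.*

*(b) $\Theta>5\pi/4$, and the shocks are convex with subsonic flow immediately behind them. At each end, a shock either has pressure jump at most $L\varepsilon$, or meets a wall at a right angle with State (0) ahead.*

Suppose a solution satisfies the other conditions above, is subsonic in $\Omega$, and is piecewise Lipschitz away from finitely many points. Then it must jump across a curve in $\Omega$. A shock has a supersonic side, so this curve is a vortex sheet or an entropy wave. This is the conclusion expected in [5]. Theorem 1 also shows that a shock-free supersonic region at the vertex is not a way out.

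For shocks of finite strength we prove the following.

**Theorem 2.** *Fix $\gamma>1$, $L>1$ and an incident shock with $u_1:=|v_1|<c_1$. There is $\beta_T>0$ such that, in case (D) with $0<\beta<\beta_T$, no $L$-regular solution has both of these properties.*

*(i) $\Gamma$ consists of the sonic arc of State (1), from the windward wall to the incident shock, followed by a $C^1$ shock bordering State (0). This shock continues the incident shock tangentially and has total curvature at most $\beta_T$.*

*(ii) At $\mathcal C$, either $v$ is continuous or $\limsup|V|/c<1$.*

A convex shock that meets the leeward wall at a right angle has total curvature $\beta$, so it meets the bound in (i).

We do not construct the discontinuous solution. Case (R) for strong shocks also remains open for the Euler system.

### 1.6 Structure of the Paper

Section 2 bounds the energy and the total vorticity. Section 3 follows the corner singularity of the acoustic limit down to a scale $\ell$, at which the velocity is comparable to $|\xi|$. This corresponds to Rott's scale [14].

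Section 4 shows that the vorticity vanishes identically on a fixed fraction of that scale. Section 5 studies potential flow near the corner without assuming ellipticity. Section 6 derives the contradiction. The appendices contain two elliptic lemmas.

## 2. Fundamental Estimates for Regular Solutions

In this section we estimate the distance to State (0), the entropy along the front, and the vorticity in $\Omega$.

### 2.1 Energy Estimate

We use relative entropy, as in Dafermos [8]. For $i=0,1$ let
$$\mathcal E_i=\tfrac12\rho|v-v_i|^2+\tfrac p{\gamma-1}-\tfrac{h_i}\gamma\rho(s-s_i)-h_i\rho+p_i .$$
Under the bounds of Definition 1, $\mathcal E_i$ is comparable to $|U-U_i|^2$. Also
$$\partial_t\mathcal E_i+\operatorname{div}\big(\mathcal E_iv+(p-p_i)(v-v_i)\big)=-\tfrac{h_i}\gamma\mathcal D,\tag{2.1}$$
where $\mathcal D\ge0$ is the entropy production.

For $i=0$ the flux is at most $C\mathcal E_0$, and its normal component vanishes on the walls. Integration over a truncated cone gives, for every $R$,
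$$\|U-U_0\|^2_{L^2(S_R)}+\int_\Gamma\rho|V\cdot\mathbf n|\,[s]\le C_R\,\varepsilon^2 .\tag{2.2}$$

### 2.2 Entropy along the Front

**Lemma 2.1.** *In case (a) of Corollary 1, $\int_\Gamma|ds|\le C\varepsilon^2$. In case (b), $\int_\Gamma|ds|\le C\varepsilon^{5/3}$.*

*Proof.* The entropy is constant on sonic arcs. Consider a shock whose upstream state has velocity $v_u$ and sound speed $c_u$. Let $\alpha$ be the angle of $\mathbf n$, and put
$$z=\xi-v_u,\qquad \delta=z\cdot\mathbf n-c_u>0,\qquad z_\tau=z\cdot\mathbf n^\perp .$$
By the Rankine–Hugoniot conditions, the pressure jump is comparable to $\delta$. The jump $[s]$ is a smooth function of $\delta$, comparable to $\delta^3$, with derivative $O(\delta^2)$. Since $d\delta=z_\tau\,d\alpha$,
$$\int|ds|\le C\int\delta^2|z_\tau|\,|d\alpha| .\tag{2.3}$$
This proves (a).

In case (b), subsonicity gives $z_\tau^2\le C\delta$. So $y=|z|-c_u$ is comparable to $\delta$. Write $\alpha=\arg z-\vartheta$, where $\sin\vartheta=z_\tau/|z|$. With $a$ denoting arc length, we have
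$$|\vartheta|\le C\sqrt y,\qquad |dy|\le C\sqrt y\,da,\qquad |d\arg z|\le C\,da .$$
At each end, $y^3|\vartheta|\le C\varepsilon^{7/2}$. Since $\alpha$ is monotone, integration by parts and (2.2) give
$$\int y^3|d\alpha|\le C\int y^3\,da+C\varepsilon^{7/2}\le C\varepsilon^2 .$$
By (2.3) and Hölder's inequality, $\int|ds|\le C\int y^{5/2}|d\alpha|\le C\varepsilon^{5/3}$. ∎

Since $\frac53>\frac2{2-\lambda}$ exactly when $\Theta>5\pi/4$, Corollary 1 follows from Theorem 1.

### 2.3 Vorticity Estimate

A *trajectory* is a solution of $X_\tau=V(X)$ that starts on $\Gamma\setminus Z$ at $\tau=0$. We follow it as long as it avoids $Z$. By uniqueness, trajectories are simple and disjoint, and they do not touch the walls.

**Lemma 2.2.** *Almost every point of $\Omega$ lies on a trajectory. On the trajectories from $\Gamma_+$, $s$ is constant and $\omega=0$ almost everywhere. Moreover,*
$$\int_\Omega|\omega|\le C\int_\Gamma|ds|.\tag{2.4}$$

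*Proof.* Label trajectories by the arc length $a$ of their starting point. The map $X(a,\tau)$ is injective and locally bi-Lipschitz. By (1.2), $s=s(a)$, and the Jacobian $J=V^\perp\cdot X_a$ satisfies
$$\rho|J|=e^{-2\tau}\,(\rho|V\cdot\mathbf n|)(a).$$

Consider the trajectories that reach a point $z\in Z$ before time $T$, and let $\mathcal F$ be their total inflow. For small $r$, each spends time at least $r/\sup|V|$ in $B_r(z)$. Hence $e^{-2T}r\mathcal F\le Cr^2$, and so $\mathcal F=0$.

Thus almost every trajectory exists for all time. Together they carry the mass $\frac12\int_\Gamma\rho|V\cdot\mathbf n|$, which equals $\int_\Omega\rho$. This proves the first claim.

Next put $N=V\cdot X_a+\partial_aB$. The last equation of (1.2) gives $N=\frac h\gamma s_a-\omega J$. Pulling back $d(V\cdot d\xi)=\omega\,d\xi_1\wedge d\xi_2$ and using $B_\tau=-|V|^2$ gives $N_\tau=\omega J$.

Both $B$ and the tangential part of $V$ are continuous across $\Gamma$, and $\nabla B=-V$ in a uniform state. So $N(a,0)=0$. Therefore
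$$\omega J=\eta_\tau\,s_a,\qquad\text{where}\quad \eta_\tau+\eta=\frac h\gamma,\quad \eta(a,0)=0 .$$
This proves the second claim.

Finally, $y=\eta-B/\gamma$ satisfies
$$y_\tau+y=\frac{|V|^2}{2\gamma},\qquad \eta_\tau=-y-\frac{|V|^2}{2\gamma}.$$
Since $B>0$, we have $\int|V|^2d\tau\le B(a,0)$. Hence $\int|\eta_\tau|\,d\tau\le2B(a,0)/\gamma$, and integrating in $a$ gives (2.4). ∎

Because $v$ is bounded, its distributional curl has no part concentrated on $Z$.

## 3. Perturbation of State (0)

Suppose Theorem 1 is false. *In this section we fix a sequence of $L$-regular solutions satisfying (1.5), with $\varepsilon\to0$. We pass to subsequences freely.*

### 3.1 The Stream Function

Let $\bar\rho(\xi)=2\int_0^1\rho(t\xi)\,t\,dt$, so that $\operatorname{div}(\bar\rho\xi)=2\rho$. Then $\rho V+\bar\rho\xi$ is divergence free and tangent to the walls. So $\psi=-\int_0^r\rho v_\theta\,dr$ is Lipschitz, vanishes on the walls, and satisfies
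$$\rho v=-\nabla^\perp\psi+(\rho-\bar\rho)\xi,\qquad \operatorname{div}(\rho^{-1}\nabla\psi)=-\omega+\operatorname{div}f,\tag{3.1}$$
with $f=(\bar\rho/\rho-1)\xi^\perp$.

Minkowski's inequality gives $\|\bar\rho-1\|_{L^2(S_r)}\le2\|\rho-1\|_{L^2(S_r)}$. Hence, by (2.2),
$$\|f\|_{L^2(S_r)}\le C\min\{\varepsilon r,r^2\}.\tag{3.2}$$

For $u\in L^2(S_1)$, let $k(u)\psi_0$ be its orthogonal projection on $\psi_0$, and let $e(u)=\|u-k(u)\psi_0\|_{L^2(S_1)}$. If $u=\sum_{n\ge1}b_nr^{n\lambda}\sin n\lambda\theta$, then
$$k(u(\cdot/2))=2^{-\lambda}k(u),\qquad e(u(\cdot/2))\le2^{-2\lambda}e(u).\tag{3.3}$$

### 3.2 The Acoustic Limit

The limit problem is the one solved by Keller and Blank [11]. We need only its first angular mode.

**Lemma 3.1.** *We have $\psi/\varepsilon\to\hat\psi$ in $L^2(S_{1/L})$. There is $K_0>0$ such that, as $r\to0$,*
$$k(\hat\psi(r\,\cdot))=K_0r^\lambda+O(r),\qquad e(\hat\psi(r\,\cdot))=O(r).$$

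*Proof.* By (2.2), $(p-p_0,v)/\varepsilon$ converges weakly in $L^2_{\rm loc}$ to some $(\hat p,\hat v)$. The nonlinear terms of (1.1) are $O(\varepsilon^2)$ in $L^1_{\rm loc}$. So
$$\hat p_t+\operatorname{div}\hat v=0,\qquad \hat v_t+\nabla\hat p=0,$$
with the slip condition. The initial data are $\hat p=1$, $\hat v=-(\cos\theta_0,\sin\theta_0)$ on $I$, and zero elsewhere.

Define
$$P=\int_0^\Theta\hat p\cos\lambda\theta\,d\theta,\qquad b=\int_0^\Theta\hat v_\theta\sin\lambda\theta\,d\theta,\qquad w=\lambda b+\int_0^\Theta\hat v_r\cos\lambda\theta\,d\theta .$$
By self-similarity, in distributions on $0<r<\infty$,
$$(r^2-1)P'=w,\qquad b'=-\frac{\lambda P}{r^2},\qquad \Big(w-\frac Pr\Big)'=\frac{(1-\lambda^2)P}{r^2}.$$
For $r>1$ this gives
$$P=P^0\cos\big(\lambda\arcsin\tfrac1r\big)-\frac{w^0}\lambda\sin\big(\lambda\arcsin\tfrac1r\big).$$
Here $P^0$ and $w^0$ are the limits at infinity, which are fixed by the initial data:
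$$P^0=\int_I\cos\lambda\theta\,d\theta,\qquad w^0=-\big[\sin(\theta-\theta_0)\cos\lambda\theta\big]_{\partial I}.$$

For $r<1$, $P$ is a combination of $\big(r/(1+\sqrt{1-r^2})\big)^{\pm\lambda}$. The negative power is absent because $b\in L^2(r\,dr)$ near $0$.

On both sides, $w\to0$ as $r\to1$. Since $w-P/r$ is continuous, so is $P$. Evaluating at $r=1$,
$$P(1)=\frac2\lambda\sin\lambda\pi\,\cos\lambda\theta_0\quad\text{in case (R)},\qquad P(1)=-\frac{\sin\lambda\pi}\lambda\quad\text{in case (D)}.$$
Both values are negative. This is where non-symmetry enters the proof.

By (2.2) and (3.1), $\psi/\varepsilon$ is bounded in $H^1$. So it converges in $L^2$, and its limit is $\hat\psi=-\int_0^r\hat v_\theta\,dr$. Therefore
$$\int_0^\Theta\hat\psi\sin\lambda\theta\,d\theta=-\int_0^rb=-\frac{2^{-\lambda}P(1)}{1-\lambda}\,r^\lambda+O(r).$$
This gives the formula for $k$.

By (2.4) and (1.5), $\omega/\varepsilon\to0$ in $L^1$. So $\Delta\hat\psi=\operatorname{div}\hat f$, with $\|\hat f\|_{L^2(S_r)}\le Cr$. Thus $\hat\psi(r\,\cdot)$ differs from a harmonic function by a function of norm $O(r)$ in $H_0^1(S_1)$. By (3.3),
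$$e(\hat\psi(\tfrac r2\,\cdot))\le2^{-2\lambda}e(\hat\psi(r\,\cdot))+Cr .$$
Since $2\lambda>1$, iteration gives the bound for $e$. ∎

### 3.3 Estimates at Small Scales

Choose $\lambda<\lambda_1<\lambda_2<1$ with $\kappa\ge\frac2{2-\lambda_2}$, and put $r_\varepsilon=\varepsilon^{1/(2-\lambda_2)}$. Then
$$\varepsilon/r_\varepsilon\to0,\qquad \int_\Omega|\omega|\le Cr_\varepsilon^2=C\varepsilon\, r_\varepsilon^{\lambda_2}.\tag{3.4}$$

Let $r_j=2^{-j}r_0$, $k_j=k(\psi(r_j\cdot))$ and $e_j=e(\psi(r_j\cdot))$. Set
$$d_j=\frac{\|\rho-1\|_{L^2(S_{r_j})}}{r_j}+\frac{\|\omega\|_{L^1(S_{r_j})}+\|f\|_{L^2(S_{r_j})}}{k_j}.$$
Lemma A.1, applied to (3.1), provides $\delta_0>0$ with the following property. If $k_j>0$, $e_j\le k_j$ and $d_j\le\delta_0$, then
$$e_{j+1}\le k_{j+1},\qquad 2^{-\lambda_1}k_j\le k_{j+1}\le k_j,\qquad \int_{S_{r_{j+1}}}|v|\le Cr_{j+1}k_{j+1}.\tag{3.5}$$

By Lemma 3.1 we can fix $r_0$ so that, for small $\varepsilon$, we have $e_0\le k_0$, $k_0$ is comparable to $\varepsilon$, and $\varepsilon r_0/k_0$ is as small as we wish. As long as (3.5) applies, $k_j\ge k_0(r_j/r_0)^{\lambda_1}$. So for $r_j\ge r_\varepsilon$, (2.2), (3.2) and (3.4) give
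$$d_j\le\frac{C\varepsilon}{r_\varepsilon}+Cr_\varepsilon^{\lambda_2-\lambda_1}+\frac{\delta_0}2\Big(\frac{r_j}{r_0}\Big)^{1-\lambda_1}.\tag{3.6}$$
By induction, (3.5) holds whenever $r_j\ge r_\varepsilon$.

The ratio $k_j/r_j^2$ increases with $j$. It is $O(\varepsilon)$ at $j=0$, and it is large when $r_j$ is comparable to $r_\varepsilon$. Let $j_1$ be the first index with $k_j\ge r_j^2$, and put $\ell=r_{j_1}$. Then
$$\ell^2\le k_{j_1}\le4\ell^2,\qquad c'\varepsilon^{1/(2-\lambda_1)}\le\ell\le C\sqrt\varepsilon,\qquad \ell/r_\varepsilon\to\infty.\tag{3.7}$$

**Lemma 3.2.** *Let $j=j(\varepsilon)\to\infty$. Suppose (3.5) holds at all earlier indices, and $d_{j-i}\to0$ for each fixed $i\ge0$. Then $(r_j/k_j)\,v(r_j\cdot)\to\nabla\Phi_0$ in $L^1(S_R)$ for every $R$.*

*Proof.* Let $u=\psi(r_j\cdot)/k_j$. By (3.5), $\|u(2^i\cdot)\|_{L^2(S_1)}\le C2^{i\lambda_1}$ for $0\le i\le j$. By Lemma A.1, $u$ converges in $L^2\cap W^{1,1}$ on bounded sets to a series $\sum_{n\ge1}b_nr^{n\lambda}\sin n\lambda\theta$.

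Since $\lambda_1<2\lambda$, the growth bound leaves only the first term. Since $k(u)=1$, the limit is $\psi_0$. Now use (3.1) and $-\nabla^\perp\psi_0=\nabla\Phi_0$. ∎

Take $j=j_1$. For some $K\in[1,4]$ we obtain, on bounded sets,
$$\frac{V(\ell\,\cdot)}\ell\to\nabla\Big(K\Phi_0-\frac{r^2}2\Big)\ \text{ in }L^1,\qquad\rho(\ell\,\cdot)\to1\ \text{ in }L^2.\tag{3.8}$$
Also $\ell^{-2}\int_\Omega|\omega|\to0$, by (3.4) and (3.7). Summing the last estimate of (3.5) over dyadic annuli gives, for $M\ge1$,
$$\int_{\Omega\setminus S_{M\ell}}\frac{|v|}{|\xi|^3}\le CM^{\lambda_1-2}+C\varepsilon.\tag{3.9}$$

## 4. Absence of Vorticity near the Corner

Small total vorticity is not enough for our purpose, since it could all sit next to $\mathcal C$. In this section we show that it cannot get there.

The limit flow has a sink on the leeward wall, and a trajectory that comes near the sink cannot leave. So a rotational trajectory that reaches $\mathcal C$ would cut the windward gas off from the sink. This contradicts conservation of mass.

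### 4.1 Trajectories that Reach the Corner

Suppose a trajectory $\mathcal T$ reaches the circle $|\xi|=t$, and stop it there. It divides $\Omega\setminus\overline{S_t}$ into two parts. Let $\mathcal W$ be the windward part. No mass crosses $\mathcal T$. So for every Lipschitz function $\zeta$ vanishing near $\overline{S_t}$,
$$\int_{\mathcal W}\rho\,(2\zeta-V\cdot\nabla\zeta)=\int_{\Gamma\cap\partial\mathcal W}\zeta\rho|V\cdot\mathbf n|.\tag{4.1}$$

Now take a sequence of $L$-regular solutions, whose angles $\Theta$ may vary, and lengths $\ell_n>0$. In the variable $y=\xi/\ell_n$, write $V_n=V/\ell_n$, $\rho_n=\rho$ and $\Omega_n=\Omega/\ell_n$.

**Lemma 4.1.** *Let $\Omega_\infty$ be a domain whose compact subsets lie in $\Omega_n$ for large $n$. Let $D\subset\Omega_\infty\cap\Omega_n$ be a half-disc centered at a point $y_*$ of the leeward wall, with $\mathcal C\notin\overline D$. Assume the following.*

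*(a) On $D$ and on compact subsets of $\Omega_\infty$, $V_n\to\nabla\varphi$ in $L^1$, and $\rho_n$ tends in measure to a positive constant. Also $\int_D|\operatorname{curl}V_n|\to0$.*

*(b) $\varphi$ is smooth on $\Omega_\infty\cup\overline D$, $\Delta\varphi=-2$, and $\varphi$ has a strict maximum over $\overline D$ at $y_*$. Every forward integral curve of $\nabla\varphi$ stays in $\Omega_\infty$ and tends to $y_*$.*

*Suppose trajectories $\mathcal T_n$ reach circles $|y|=t_n\to0$, and let $\mathcal W_n$ be the windward parts. Then, along a subsequence, $|\mathcal W_n\cap\mathcal K|\to0$ for every compact $\mathcal K\subset\Omega_\infty$.*

*Proof.* Choose concentric half-discs $D_1\subset D_2\subset D$ so that the minimum of $\varphi$ on the inner semicircle exceeds its maximum on the outer one by some $\sigma>0$. By Fubini's theorem we may assume that $V_n\to\nabla\varphi$ in $L^1$ on both semicircles and on a radial segment joining them. We may also assume that these curves avoid the singular points.

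Suppose $\mathcal T_n$ meets $D_1$. It must later leave $D_2$, so it contains an arc $\mathcal A$ crossing $D_2\setminus D_1$ outward. Since $\mathcal A$ is a trajectory, $\int_{\mathcal A}V_n\cdot dy\ge0$.

Join the ends of $\mathcal A$ along the semicircles and the radial segment. Each of $\mathcal A$ and the segment divides $D_2\setminus D_1$ into two parts. The closed curve is the difference of the boundaries of the two parts on the same side. So its winding number lies in $\{0,\pm1\}$, and Stokes' theorem gives
$$0\le\int_{\mathcal A}V_n\cdot dy\le-\sigma+o(1)+\int_D|\operatorname{curl}V_n| .$$
This is impossible for large $n$. So $\mathcal T_n$ avoids $D_1$. Since $D_1$ touches the leeward wall, it is disjoint from $\mathcal W_n$.

Let $\chi$ be a weak-$*$ limit of the indicator functions of $\mathcal W_n$. By (4.1) and (a), $\operatorname{div}(\chi\nabla\varphi)+2\chi=0$ in $\Omega_\infty$. That is, $\nabla\varphi\cdot\nabla\chi=0$. So $\chi$ is invariant under the flow of $\nabla\varphi$, and it vanishes on $D_1$. By (b), $\chi=0$. ∎

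### 4.2 Application to Weak Shocks

**Proposition 1.** *For the sequence of Section 3 there is $c_*>0$ such that the flow in $S_{c_*\ell}$ is a potential flow, with $\Phi\in C^1$ up to the walls away from $\mathcal C$.*

*Proof.* We use Lemma 4.1 with $\ell_n=\ell$, $\Omega_\infty=\Lambda$ and $\varphi=K\Phi_0-r^2/2$. Hypothesis (a) is (3.8). The function $\varphi$ has its strict maximum at the point $y_*$ of the leeward wall with $r=(K\lambda)^{1/(2-\lambda)}$.

Along an integral curve of $\nabla\varphi$, the radius is bounded, $\theta$ decreases, and
$$\dot\psi_0=-\lambda\psi_0,\qquad\dot\Phi_0=K\lambda^2r^{2\lambda-2}-\lambda\Phi_0 .$$
The first equation keeps the curve in $\Lambda$. The second prevents it from tending to $\mathcal C$. So $\theta\to0$. The equation $\dot r=K\lambda r^{\lambda-1}\cos\lambda\theta-r$ then shows that the curve tends to $y_*$. This proves (b).

Suppose trajectories from $\Gamma\setminus\Gamma_+$ come within $o(\ell)$ of $\mathcal C$. Then $\Gamma_+\subset\partial\mathcal W$. In (4.1) take
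$$\zeta=\min\{(M\ell)^{-2},|\xi|^{-2}\}\;\zeta_0(|\xi|/t\ell),$$
where $\zeta_0$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.

The right side of (4.1) is at least $L^{-3}$. For $|\xi|>M\ell$ we have $2\zeta-V\cdot\nabla\zeta=-v\cdot\nabla\zeta$. By (3.8), the derivative of $\zeta_0$ contributes at most $Ct^\lambda+o(1)$. With (3.9) we get
$$\frac2{(M\ell)^2}\int_{\mathcal W\cap S_{M\ell}}\rho\ \ge\ L^{-3}-CM^{\lambda_1-2}-Ct^\lambda-o(1).$$
For large $M$ and small $t$, this contradicts Lemma 4.1.

So for some $c_*>0$, only trajectories from $\Gamma_+$ meet $S_{c_*\ell}$. By Lemma 2.2, the flow there is a potential flow.

Near a subsonic point of $Z\setminus\{\mathcal C\}$, $\Phi$ is a Lipschitz weak solution of a uniformly elliptic quasilinear equation. So it is $C^1$ there by the De Giorgi–Nash theorem. At the other points of $Z\setminus\{\mathcal C\}$, $v$ is continuous by assumption. ∎

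## 5. Potential Flow near the Corner

*In this section $\Phi\in C^1(\overline{S_r}\setminus\{\mathcal C\})$ is a potential flow satisfying the slip condition and the bounds of Definition 1.* It may be supersonic, and $v$ may be discontinuous at $\mathcal C$. We call the part of $\partial S_r$ where $|\xi|=r$ the *arc*.

### 5.1 Lower Bound for the Speed

**Lemma 5.1.** *There is $r_L>0$, depending only on $L$ and $\gamma$, with the following property. Suppose $0<r,m\le r_L$ and, on the arc,*
$$v_\theta\le-m\sin\lambda\theta,\qquad v\cdot\big(\cos\tfrac\beta2,\sin\tfrac\beta2\big)\ge m.\tag{5.1}$$
*Then $|v|\ge m/4$ on $\overline{S_r}\setminus\{\mathcal C\}$.*

*Proof.* We use Radó's argument on level sets and the length–area method. Take $r_L$ so small that the flow is uniformly subsonic wherever $|v|\le m$.

Suppose $v(x_0)=\mathbf b$ with $|\mathbf b|<m$. Near $x_0$, the function $\Phi-\mathbf b\cdot\xi$ is an analytic solution of (1.4). It is not constant there, since otherwise $v\equiv\mathbf b$ by continuation, contrary to (5.1).

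So if $x_0$ is an interior point, the level set of this function divides a neighborhood of $x_0$ into at least four sectors of alternating sign. If $x_0$ is on a wall and $\mathbf b=0$, evenness gives at least three such sectors in $S_r$.

We will also use the fact that two closed plane curves cannot cross at one point and be otherwise disjoint.

*Step 1: $v\ne0$.* We first show that every component of $\{\Phi>t\}$ or $\{\Phi<t\}$ in $\overline{S_r}$ meets the arc.

Suppose one does not. Let $w=\Phi-t$ on it, and $w=0$ elsewhere. We have $\int(\xi\cdot\nabla w+2w)=0$. So testing the mass equation with $w$ gives, for any constant $\rho_t$,
$$\int\rho|\nabla w|^2=\int(\rho-\rho_t)(\xi\cdot\nabla w+2w).$$
Let $\rho_t$ be the density at enthalpy $h_*-t$. By (1.3), $|\rho-\rho_t|\le C(|w|+|\nabla w|)$ on the component. Poincaré's inequality then gives $\int|\nabla w|^2\le Cr\int|\nabla w|^2$. This is impossible for small $r$.

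By (5.1), $\Phi$ is strictly monotone on the arc. So $\{\Phi>t\}$ and $\{\Phi<t\}$ are connected.

Now suppose $v(x_0)=0$, and let $t=\Phi(x_0)$. Take three consecutive sectors at $x_0$. Join the outer two by a path on which $\Phi-t$ keeps its sign. This gives a closed curve through $x_0$.

If $x_0$ is interior, join the middle sector to the fourth one in the same way. If $x_0$ is on a wall, join the middle sector to the arc, and return to $x_0$ outside $\overline{S_r}$. In both cases we get two closed curves that cross at $x_0$ and are otherwise disjoint. This is a contradiction.

*Step 2: in $S_r$, $v$ omits every $\mathbf b$ with $0<|\mathbf b|<m/\pi$ and $0<\arg\mathbf b<\beta$.* Let $u=\Phi-\mathbf b\cdot\xi$. The function $\mathbf b\cdot e_\theta$ is positive at $\theta=0$ and at $\theta=\Theta$. So it is at least $-\pi|\mathbf b|\sin\lambda\theta$.

By (5.1), $u$ is therefore strictly decreasing in $\theta$ on the arc. Also $\partial_{\mathbf n}u>0$ on the leeward wall, and $\partial_{\mathbf n}u<0$ on the windward wall. There are no interior local extrema, by the local description above.

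Hence every local maximum of $u$ in $\overline{S_r}$ lies on the closed leeward side. Every local minimum lies on the closed windward side.

Suppose $v(x_0)=\mathbf b$. Let $t=u(x_0)$, and take four consecutive sectors at $x_0$. Join each of the two sectors where $u>t$ to a local maximum, by an interior path in $\{u>t\}$. Close the curve along the leeward side. Do the same for the two other sectors, using $\{u<t\}$ and the windward side.

The point $\mathcal C$ cannot lie on both curves, since $u(\mathcal C)$ would then be both larger and smaller than $t$. So the curves cross at $x_0$ and are otherwise disjoint. This is a contradiction.

*Step 3.* By Step 1, $v$ has a continuous argument $\vartheta$ on $\overline{S_r}\setminus\{\mathcal C\}$. By (5.1), we may take $\vartheta=0$ on the leeward wall and $\vartheta=\beta$ on the windward wall.

Suppose $|v|<m/4$ somewhere, and let $\sigma=\log|v|$. In that region (1.4) gives $|\nabla v|^2\le-C\det\nabla v$. Hence
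$$|\nabla\sigma|^2+|\nabla\vartheta|^2\le C|\nabla^\perp\sigma\cdot\nabla\vartheta|.\tag{5.2}$$
Choose a short interior segment in that region along which $\sigma$ has nonzero derivative. For each value $t$ taken on it, let $\mathcal L_t$ be the maximal integral curve of $\nabla^\perp\sigma$ in $S_r$ through the corresponding point. Let $O$ be the union of these curves, which is open.

By (5.2), $\vartheta$ is strictly monotone on $\mathcal L_t$. By Step 2, it avoids $(0,\beta)+2\pi\mathbb Z$ there. So it varies by at most $2\pi$. Moreover, $\mathcal L_t$ is not closed, cannot have both ends on one wall, and cannot join the two walls. It also stays away from the arc.

For almost every $t$, the value $t$ is regular, and so one end of $\mathcal L_t$ tends to $\mathcal C$. Let $g=\big(|\xi|\log\frac1{|\xi|}\big)^{-1}$, which lies in $L^2(S_r)$. Then $\int_{\mathcal L_t}g=\infty$ for almost every $t$. But the coarea formula and (5.2) give
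$$\int\!\!\int_{\mathcal L_t}g\,dt=\int_Og|\nabla\sigma|\le C\|g\|_{L^2}\Big(\int\operatorname{var}_{\mathcal L_t}\vartheta\;dt\Big)^{1/2}<\infty .$$
This contradiction proves the lemma. ∎

### 5.2 A Conservation Law

We use Chaplygin's solutions of the hodograph equation [2]. Morawetz [13] used hodograph solutions as entropies for steady transonic flow. We choose the one whose flux through both walls vanishes.

Write $V=q(\cos\vartheta,\sin\vartheta)$. Since $s$ is constant and $h=B-q^2/2$, both $\rho$ and $\mathcal M=q/c$ are analytic functions of $(q,B)$ away from vacuum. Consider
$$qF_q=\nu\rho\,G,\qquad qG_q=\nu\,\frac{1-\mathcal M^2}\rho\,F.\tag{5.3}$$
The point $q=0$ is a regular singular point with exponents $\pm\nu$. Let $(F,G)$ be the solution with
$$F=q^\nu\big(\rho|_{q=0}+O(q^2)\big),\qquad G=q^\nu\big(1+O(q^2)\big).$$
It depends smoothly on $B$ and $s$, and it is defined for all speeds below the vacuum speed. Put
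$$Q=G\cos(\nu\vartheta)\,\rho V+F\sin(\nu\vartheta)\,V^\perp .$$

**Lemma 5.2.** *Suppose $V$ is locally Lipschitz off a finite set and does not vanish on $\overline{S_r}\setminus\{\mathcal C\}$. Suppose its continuous argument $\vartheta$ equals $0$ on the leeward wall and $\beta$ on the windward wall. Then*
$$\Big|\int_{\rm arc}Q\cdot e_r\Big|\le Cr^2 .$$

*Proof.* Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives along $V/q$ and $V^\perp/q$. The equations $\nabla B=-V$, $\operatorname{curl}V=0$ and $\operatorname{div}(\rho V)=-2\rho$ give
$$\partial_\parallel B=-q,\qquad\partial_\perp B=0,\qquad q\,\partial_\parallel\vartheta=\partial_\perp q,$$
$$q\,\partial_\perp\vartheta=\mathcal M^2-2-(1-\mathcal M^2)\,\partial_\parallel q .$$
In $\operatorname{div}Q$, the coefficient of $\partial_\perp q$ is $(qF_q-\nu\rho G)\sin\nu\vartheta$. The coefficient of $\partial_\parallel q$ is $(\rho qG_q-\nu(1-\mathcal M^2)F)\cos\nu\vartheta$. Both vanish by (5.3). What remains is
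$$\operatorname{div}Q=\big(\nu(\mathcal M^2-2)F-\rho q^2G_B-2\rho G\big)\cos\nu\vartheta,$$
which is bounded.

On the walls, $V\cdot\mathbf n=0$ and $\sin\nu\vartheta=0$, so $Q\cdot\mathbf n=0$. Since $Q$ is bounded, the singular points contribute no flux. The divergence theorem gives the estimate. ∎

## 6. Contradiction

### 6.1 Proof of Theorem 1

We return to the sequence of Section 3, and first continue the iteration far below the scale $\ell$.

In $S_{c_*\ell}$, Proposition 1 gives (1.3) with $\Phi(\mathcal C)=0$. By (2.2) and (3.7), the mean of $|U-U_0|$ over $S_{c_*\ell}$ tends to zero. Hence $h_*\to h_0$, and the constant entropy tends to $0$. So, uniformly in $S_{c_*\ell}$,
$$|h-h_0|+|\rho-1|\le C|v|+o(1).\tag{6.1}$$

Put $A_j=k_j/r_j$. While (3.5) applies, $A_j\le A_{j+1}\le2A_j$. For $r_j\le c_*\ell$, we have $\omega=0$ in $S_{r_j}$. So (3.2), (3.5) and (6.1) give
$$d_j\le CA_j^{1/2}+o(1)+C(r_j/\ell)^{2-\lambda_1}.\tag{6.2}$$

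Fix $c'<c_*$ so that the last term is at most $\delta_0/2$ when $r_j\le c'\ell$. The scales $r_j\ge c'\ell$ are covered by (3.6). At smaller scales, (6.2) lets us continue as long as $A_j$ is small.

We can therefore continue up to the first index $j_2>j_1$ with $A_j^{\nu+2}\ge r_j$, because $A_j\le C\ell^{1/(\nu+2)}$ until then. Write $r_*=r_{j_2}$ and $A=A_{j_2}$. Since $A_j$ is comparable to $\ell$ when $r_j$ is, we have
$$r_*/\ell\to0,\qquad A\to0,\qquad r_*\le A^{\nu+2}.\tag{6.3}$$

By (6.2) and Lemma 3.2, $v(r_*\cdot)/A\to\nabla\Phi_0$ in $L^1$ on bounded sets. Apply Lemma B.1 with $\bar v=0$, reflecting at the walls. It shows that the convergence is in $C^1$ near the unit arc.

On that arc, $\nabla\Phi_0$ has length $\lambda$, argument $(1-\lambda)\theta$, and angular component $-\lambda\sin\lambda\theta$. Also $v_\theta=0$ at both ends of the arc. So (5.1) holds on $|\xi|=r_*$, with $m$ a fixed small multiple of $A$.

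Lemma 5.1 gives $|v|\ge m/4$ in $S_{r_*}$. By (6.3), $r_*/A\to0$, so $V$ does not vanish there. On the arc,
$$q=(\lambda+o(1))A,\qquad \nu\vartheta=\lambda\theta+o(1),\qquad\theta-\vartheta=\lambda\theta+o(1).$$
In particular $\vartheta$ has the wall values required in Lemma 5.2. On the arc we also have
$$Q\cdot e_r=q\big(\rho G\cos\nu\vartheta\cos(\theta-\vartheta)+F\sin\nu\vartheta\sin(\theta-\vartheta)\big)=(1+o(1))(\lambda A)^{\nu+1}.$$
Lemma 5.2 now gives $r_*A^{\nu+1}\le Cr_*^2$. By (6.3), $A^{\nu+1}\le CA^{\nu+2}$. This is impossible since $A\to0$, and Theorem 1 is proved. ∎

### 6.2 Proof of Theorem 2

Suppose there is a sequence of such solutions for which $\beta$ and the total curvature tend to zero. The velocity of State (1) is $v_1=u_1(\cos\beta,\sin\beta)$, which tends to $\bar v=(u_1,0)$.

Let $X>u_1$ be the speed of the incident shock. The curved shock converges in $C^1$ to a segment of $\{\xi_1=X\}$. So the state behind it tends uniformly to State (1), and $\Omega$ converges to
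$$\Omega_\infty=\{|\xi-\bar v|<c_1,\ \xi_1<X,\ \xi_2>0\}.$$
By (2.3) and (2.4), $\int_\Omega|\omega|\to0$.

In $\Omega$, (2.1) with $i=1$ reads
$$\operatorname{div}\big(\mathcal E_1V+(p-p_1)(v-v_1)\big)+2\mathcal E_1=0 .$$
The boundary flux vanishes on the sonic arc and on the windward wall. It is $O(\beta)$ on the leeward wall and $o(1)$ on the shock. Hence $\|U-U_1\|_{L^2(\Omega)}\to0$.

Lemma 4.1 therefore applies with $\ell_n=1$, $\varphi=-\frac12|\xi-\bar v|^2$ and $y_*=\bar v$. Suppose trajectories from $\Gamma\setminus\Gamma_+$ approach $\mathcal C$. Then $|\mathcal W_n|\to0$. But (4.1) with $\zeta=\zeta_0(|\xi|/t)$ gives $2\int_{\mathcal W_n}\rho\ge L^{-1}-Ct$, which is a contradiction for small $t$.

As in Proposition 1, the flow is therefore a $C^1$ potential flow in a fixed sector $S_{c_*}$, away from $\mathcal C$.

Fix $r<\min\{r_L,c_*/2\}$ with $u_1+2r<c_1$. By Lemma B.1, $v\to\bar v$ in $C^1$ near the arc $|\xi|=r$. So $v_\theta$ is $C^1$-close to $-u_1\sin\theta$, and it vanishes at both ends of the arc. Hence (5.1) holds with a fixed $m>0$. By Lemma 5.1,
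$$|v|\ge m/4\quad\text{in }S_r.\tag{6.4}$$

If $v$ is continuous at $\mathcal C$, then $v(\mathcal C)$ is tangent to two non-parallel walls. So $v(\mathcal C)=0$, contrary to (6.4).

If instead $\limsup|V|/c<1$ at $\mathcal C$, then $|\nabla v|^2\le-C\det\nabla v$ near $\mathcal C$. The form $v^\perp\cdot dv$ has differential $2\det\nabla v\,d\xi_1\wedge d\xi_2$, and it vanishes along the walls. So
$$\int\zeta^2|\nabla v|^2\le C\int|v|^2|\nabla\zeta|^2$$
for cutoffs $\zeta$ supported in a small punctured neighborhood of $\mathcal C$.

Letting the inner radius of the cutoff shrink, we find $\nabla v\in L^2$ near $\mathcal C$. So the oscillation of $v$ tends to zero on a sequence of arcs shrinking to $\mathcal C$. By the two slip conditions, $v\to0$ on these arcs. This again contradicts (6.4), and Theorem 2 is proved. ∎

## Appendix A. Estimates for Linear Equations with Measurable Coefficients

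The next lemma is a compactness argument in the style of Avellaneda and Lin [1].

**Lemma A.1.** *Let $u\in H^1(S_1)$ vanish on the walls and solve $\operatorname{div}(a\nabla u)=\mu+\operatorname{div}f$, with $L^{-1}\le a\le L$.*

*(i) For $r<1$, $\|u\|_{W^{1,3/2}(S_r)}\le C_r\big(\|u\|_{L^2}+\|\mu\|_{L^1}+\|f\|_{L^2}\big)$.*

*(ii) Consider a sequence of such solutions, bounded in $L^2$, with $\|a-1\|_{L^2}+\|\mu\|_{L^1}+\|f\|_{L^2}\to0$. A subsequence converges to a series $\sum_{n\ge1}b_nr^{n\lambda}\sin n\lambda\theta$, weakly in $L^2(S_1)$ and strongly in $L^2\cap W^{1,1}(S_{1/2})$.*

*(iii) Given $\lambda_1>\lambda$, there is $\delta_1>0$ with the following property. If $k(u)=1$, $e(u)\le1$ and $\|a-1\|_{L^2}+\|\mu\|_{L^1}+\|f\|_{L^2}\le\delta_1$, then $\tilde u=u(\cdot/2)$ satisfies $e(\tilde u)\le k(\tilde u)$ and $2^{-\lambda_1}\le k(\tilde u)\le1$.*

*Proof.* Let $u'\in H^1_0(S_1)$ solve the same equation. Stampacchia's estimate [18] and the energy estimate give
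$$\|u'\|_{W^{1,3/2}}\le C(\|\mu\|_{L^1}+\|f\|_{L^2}).$$
Caccioppoli's inequality for $u-u'$ then gives (i).

For (ii), convergence in $L^2(S_{1/2})$ follows from (i). Write
$$\Delta u=\mu+\operatorname{div}\big(f+(1-a)\nabla u\big).$$
By (i) and Hölder's inequality, the right side tends to zero locally in $W^{-1,5/4}$. So the limit is harmonic.

By odd reflection and the Calderón–Zygmund estimate, the gradients converge in $L^{5/4}$ away from $\mathcal C$. By (i), they do not concentrate at $\mathcal C$. The limit contains no term $r^{-n\lambda}\sin n\lambda\theta$, since these functions are not in $W^{1,3/2}$.

If (iii) failed for a sequence $\delta_1\to0$, the limit from (ii) would have $k=1$ and $e\le1$. By (3.3), it would satisfy the conclusions with strict inequalities. This contradicts the strong convergence. ∎

## Appendix B. Small Perturbation Estimates

We use the following theorem of Savin [15]. Let $\mathcal F(M,g,z,y)$ be nondecreasing in the matrix $M$, with $\mathcal F(0,0,0,y)=0$. Suppose that on $\{\|M\|,|g|,|z|\le\delta\}$ it is uniformly elliptic and has bounded $C^2$ norm. Then there is a constant $\delta'>0$, depending only on these data, with the following property. Every viscosity solution of $\mathcal F(D^2u,\nabla u,u,y)=0$ in $B_1$ with $\sup|u|\le\delta'$ satisfies $\|u\|_{C^{2,\alpha}(B_{1/2})}\le\delta$.

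**Lemma B.1.** *Let $\Phi_n$ be $C^1$ potential flows in discs $B_{t_n}(x_n)\subset B_L$, satisfying the bounds of Definition 1 on $\rho,p,v$. Suppose the means of $|v-\bar v|+|h-\bar h|$ over these discs tend to zero. Suppose also that $|\bar v-\xi|^2\le(\gamma-1)\bar h-\sigma$ on the discs, for a fixed $\sigma>0$. Then, for large $n$, the functions $g_n(y)=v(x_n+t_ny)-\bar v$ satisfy*
$$\|g_n\|_{C^{1,\alpha}(B_{1/4})}\le C\|g_n\|_{L^1(B_1)}.$$

*Proof.* Write $g_n=\nabla u_n$, where $u_n$ has mean zero. The $u_n$ are uniformly Lipschitz and $g_n\to0$ in $L^1$, so $u_n\to0$ uniformly. With $\xi=x_n+t_ny$, (1.3) gives
$$V=\bar v+g_n-\xi,\qquad h=h_n-t_nu_n+(\xi-\bar v)\cdot g_n-\tfrac12|g_n|^2,$$
for constants $h_n\to\bar h$. These formulas express $V$ and $c$ as functions of $(g,z,y)=(g_n,u_n,y)$.

Let $\zeta(g,z)\ge0$ be a smooth cutoff that equals $1$ near $0$ and is supported where the state is uniformly subsonic. Put
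$$\mathcal F_n=\zeta(g,z)\,\big(c^2\operatorname{tr}M-V\cdot MV\big).$$
Near any point where $\zeta(g_n,u_n)\neq0$, the function $u_n$ is smooth and satisfies (1.4). At all other points $\mathcal F_n$ vanishes for every $M$. Since $u_n\in C^1$, it is a viscosity solution of $\mathcal F_n=0$.

Savin's theorem applies uniformly in $n$. Hence, in $B_{1/2}$, $u_n$ solves the linear equation (1.4) with uniformly elliptic and uniformly Hölder coefficients. The interior Schauder estimate and Poincaré's inequality give the result. ∎
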